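\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hcM}{\widehat{\mathcal{M}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tg}{\tilde{g}}

\title{Uniqueness of the extension through the center of the Frolov-AdS black hole surrounded by a fluid of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All continuous extensions of the Frolov-AdS black hole surrounded by a fluid of strings are determined, for every value of the parameter $\beta$ of the fluid. No symmetry, field equation or causality condition is imposed on the extension. For $\beta<0$, every continuous extension is an open part of the spacetime obtained by adding the central world lines, up to a homeomorphism that preserves causal curves and their lengths. If the extension is H\"older continuous, this homeomorphism is a $C^1$ isometry. The maximal extension is therefore unique, and it is geodesically complete exactly when $\beta\le-1$. For $\beta>0$, and for a cloud of strings with a conical center, no continuous extension exists. The classification rests on two uniqueness theorems for static spacetimes with a point-like center. They do not require spherical symmetry, and they hold below Lipschitz regularity, where uniqueness of spacetime extensions is known to fail in general.
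\end{abstract}

\section{Introduction}\label{sec1}

The classical black hole solutions of General Relativity end at singularities, and much effort has gone into models in which the singularity is replaced by a core of finite curvature. Well known examples are those of Bardeen \cite{Bardeen}, Hayward \cite{Hayward} and Frolov \cite{Frolov}. It is natural to ask whether such a core survives when the black hole is immersed in matter, for instance in the cloud or the fluid of strings of Letelier \cite{Letelier79,Letelier81} and Soleng \cite{Soleng}.

Nascimento, Bezerra, Toledo, Marques and Rocha \cite{source} added a cosmological constant and a fluid of strings to the Frolov metric. Their solutions are labeled by a parameter $\beta$, and the Kretschmann scalar is finite at the origin for $-1\le\beta<0$. From the effective potential of radial particles they argued that the solutions examined in this range are also geodesically complete. The cloud of strings, which makes the curvature diverge, was treated in \cite{cloud}.

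Neither test says what lies at $r=0$, which is not part of the original manifold. One may add a central world line, and the differentiability of the resulting metric has been studied by Antonelli and Sebastianutti \cite{AS}. Continuations to negative $r$ have also been used, and they led Zhou and Modesto to conclude that several regular black holes are incomplete \cite{ZM}. A verdict on regularity that is independent of such choices requires knowing \emph{all} the extensions, including those with a rough metric and no symmetry.

Most results on rough extensions show that none exists. Sbierski proved this for continuous extensions of the Schwarzschild spacetime \cite{Sb18}, and his theorem has been carried over to other spacelike singularities by Mosani \cite{Mosani} and Gunara \cite{Gunara}. Timelike completeness is another obstruction \cite{GLS,MS}. So is an anomalous volume of small causal diamonds, as shown by Le under causality assumptions on the extension \cite{Le}. Less is known when extensions do exist. Following work of Chru\'sciel \cite{Chr}, Sbierski showed that two Lipschitz extensions of a globally hyperbolic spacetime, in which the same causal curve has a limit point, have locally the same boundary \cite{Sb24}. He also showed that this is false, in general, for H\"older continuous extensions. Non-uniqueness of continuous extensions in two dimensions is studied in \cite{CS}.

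Here we prove that uniqueness does hold below the Lipschitz threshold at a point-like center of a static spacetime, spherically symmetric or not. Any continuous extension through such a center adds locally a single curve, and its topology, causal curves and proper times are fixed by the original spacetime (Theorem~\ref{thm1}). If the lapse is positive and H\"older continuous at the center, any two H\"older extensions are locally isometric, and they are themselves static (Theorem~\ref{thm2}). To our knowledge these statements are new. They give the complete list of extensions of the solutions of \cite{source} (Theorem~\ref{thm3}). The negative part of that list, $\beta>0$, is an application of \cite{MS,Gunara}.

Sec.~\ref{sec2} describes the solutions, their standard extension and their geodesics. The two uniqueness theorems are derived in Sec.~\ref{sec3} and applied to the black hole in Sec.~\ref{sec4}. Sec.~\ref{sec5} contains the concluding remarks.

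\section{Frolov-AdS black hole surrounded by a fluid of strings}\label{sec2}

\subsection{Introduction}

The line element obtained in \cite{source} is
\begin{equation}\label{metric}
ds^2=f(r)\,dt^2-f(r)^{-1}dr^2-r^2d\Omega^2,
\end{equation}
where, for $\beta\ne0,2$,
\begin{equation}\label{f}
f(r)=1-\frac{r^2(2mr-Q^2)}{r^4+l^2(2mr+Q^2)}-\frac{\Lambda r^2}{3}+\kappa r^p,
\qquad p=-\frac2\beta,\qquad \kappa=\frac{\epsilon\beta\, b^{2/\beta}}{\beta-2}.
\end{equation}
For $\beta=2$ the last term is replaced by $\epsilon b(1+2\log r)/2r$. We take $m,l,b>0$, $Q\ge0$, $\Lambda\in\R$ and $\epsilon=\pm1$. The energy density of the fluid is positive for $\epsilon=-1$. A cloud of strings corresponds to $p=0$, with $\kappa$ a free constant.

We denote by $\cM$ the maximal analytic continuation of (\ref{metric}) over $0<r<\infty$. It is obtained by gluing the blocks on which $f$ has a fixed sign across all horizons, with the bifurcation spheres included at the simple zeros of $f$ \cite{Walker}.

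An \emph{extension} of a spacetime $M$ is a connected, time-oriented, smooth four-manifold $\tM$ with a continuous Lorentzian metric $\tg$, in which $M$ is smoothly and isometrically embedded as a proper open subset with the same time orientation. It is a \emph{H\"older extension} if $\tg$ is locally of class $C^{0,\alpha}$ for some $0<\alpha\le1$. Timelike curves are piecewise $C^1$ on compact intervals, causal curves are locally Lipschitz, and both are future directed unless stated otherwise.

\subsection{The standard extension}

For $\beta>0$ the string term dominates at the origin, and $f\to+\infty$ or $f\to-\infty$. For $\beta<0$ we have $f\to1$. In Cartesian coordinates $\mathbf x$, with $r=|\mathbf x|$,
\begin{equation}\label{cart}
ds^2=f\,dt^2-d\mathbf x^2-\Big(\frac1f-1\Big)\frac{(\mathbf x\cdot d\mathbf x)^2}{r^2}.
\end{equation}
The components differ from their Minkowski values by $O(r^{\min(p,2)})$, and their derivatives are $O(r^{\min(p,2)-1})$. Hence (\ref{cart}) extends to $\mathbf x=0$ with H\"older exponent $\min(p,1)$, and it is $C^1$ if $p>1$. Adding the line $\mathbf x=0$ to every block adjacent to $r=0$ gives the \emph{standard extension} $\hcM$. It exists for all $\beta<0$, including the range $\beta<-1$ in which the curvature diverges.

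\subsection{Geodesics and effective potential}\label{sec:geo}

A geodesic with energy $E=f\dot t$ and angular momentum $J$ satisfies
\begin{equation}\label{geo}
\dot r^2=E^2-V_{\rm eff},\qquad \ddot r=-\tfrac12V_{\rm eff}',\qquad V_{\rm eff}=f\Big(L+\frac{J^2}{r^2}\Big),
\end{equation}
with $L=1,0,-1$ in the timelike, null and spacelike cases.

A geodesic of $\cM$ that cannot be continued beyond a finite affine parameter has $r\to0$ or $r\to\infty$. Otherwise, by (\ref{geo}), $r$ and $\dot r$ have finite limits, and only a limit at a horizon needs attention. Let $dr_*=dr/f$. If $E\neq0$, one of the coordinates $t\pm r_*$ has the bounded derivative $(L+J^2/r^2)/(E\mp\dot r)$, and the geodesic crosses the horizon. If $E=0$, it either passes through a bifurcation sphere or lies in the horizon, where the affine coordinate of the generators obeys a linear equation.

Now let $\beta<0$. The centrifugal term keeps geodesics with $J\ne0$ away from the center. A radial geodesic that reaches the center is continued in $\hcM$ along the opposite ray, with the same energy. The resulting curve is $C^1$. It solves the geodesic equation for $r>0$, and everywhere if $p>1$. Repeated crossings occur periodically, so they cannot accumulate. With this convention, completeness of $\hcM$ is decided at infinity, and there are three cases.
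\begin{itemize}
\item If $p\le2$, then $|\dot r|\le C(1+r)$, and infinity is not reached at a finite parameter.
\item If $p>2$ and $\epsilon=-1$, then $f\sim-|\kappa|r^p$. Outgoing timelike geodesics have $\dot r\sim|\kappa|^{1/2}r^{p/2}$ and are incomplete. Null geodesics with $J\ne0$ have $\dot r^2\sim|\kappa|J^2r^{p-2}$, so null completeness fails exactly when $p>4$. Spacelike geodesics stay at bounded $r$.
\item If $p>2$ and $\epsilon=+1$, causal geodesics have $\dot r^2\le E^2$ at large $r$ and are complete. Outgoing spacelike ones have $\dot r^2\sim\kappa r^p$ and are incomplete.
\end{itemize}

\begin{proposition}\label{prop1}
The standard extension is geodesically complete if and only if $\beta\le-1$.
\end{proposition}

\section{Extensions through a static center}\label{sec3}

\subsection{Introduction}

In this section spherical symmetry is dropped. Let
\begin{equation}\label{static}
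M=\R\times\Sigma,\qquad g=N^2(dt^2-h),
\end{equation}
where $(\Sigma,h)$ is a connected Riemannian three-manifold and the lapse $N>0$ is a smooth function on $\Sigma$. Let $d$ be the distance of the optical metric $h$, let $o\notin\Sigma$ be a point of its metric completion, and put $\rho=d(\cdot,o)$. We call $o$ a \emph{point-like center} if there is $\rho_0>0$ such that all shells $\{\rho_1\le\rho\le\rho_0\}\subset\Sigma$ with $\rho_1>0$ are compact. Nothing is assumed about the curvature near $o$.

The metric (\ref{metric}) has a point-like center whenever $f$ has a finite positive limit at $r=0$. In that case $\Sigma=\{0<r<r_0\}$, $N=\sqrt f$ and $\rho=\int_0^r dr/f$.

The \emph{axis} is $\cA=\R\times\{o\}$, and $M\cup\cA$ carries the product topology. An extension \emph{passes through} $(s,o)\in\cA$ if some future or past directed timelike curve of $M$ converging to $(s,o)$ has an endpoint in $\tM$. Define
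\begin{equation}
u=t-\rho,\qquad v=t+\rho,\qquad D(s_1,s_2)=\{z\in M:\ u(z)>s_1,\ v(z)<s_2\},
\end{equation}
and let $\widehat D(s_1,s_2)$ be this diamond together with its segment of the axis. We only use diamonds with $s_2-s_1\le2\rho_0$, whose closures in $M\cup\cA$ are compact.

The functions $u$ and $v$ increase strictly along timelike curves, so a timelike curve between two points of a diamond stays in it. Two points $z=(t,x)$ and $z'=(t',x')$ are joined by a timelike curve of $M$ exactly when $d(x,x')<t'-t$. For a point of the axis, this means that the curve converges to that point. In particular,
\begin{equation}\label{join}
v(z)<u(z')\quad\Longrightarrow\quad\text{there is a timelike curve from $z$ to $z'$.}
\end{equation}
The time separation $\tau(z,z')$ is the supremum of the lengths of such curves, and is zero if there are none. It is defined by $M$ alone.

\subsection{Confinement of timelike curves}

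Every point of an extension is the origin of a coordinate ball $U$, with coordinates $y=(T,X)$, in which $\tg$ is as close as we wish to the Minkowski metric. We require that the nonzero vectors of the cone
\[
K=\{|X|\le T/2\}
\]
be uniformly future timelike, and that future causal vectors satisfy $|X|\le2T$. We call $U$ a \emph{flat chart}. Write $y\preceq y'$ if $|X'-X|\le2(T'-T)$, and let $[y,y']$ be the compact set of points of $\R^4$ between $y$ and $y'$ in this order.

Let $\gamma$ be a timelike curve in $M\cap U$ from $z$ to $z'$, with $[z,z']\subset U$. Deform it continuously through timelike curves of $M$ with the same endpoints. The set of deformation parameters for which the curve lies in $U$ is open. For these parameters the curve lies in $[z,z']$, so the set is also closed. Hence all the deformed curves lie in $[z,z']$. This use of timelike homotopies is due to Sbierski \cite{Sb18,Sb22}.

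A static metric provides many such deformations. Call the elapsed time $t$ minus the optical length of the spatial path the \emph{delay} of a curve. It increases strictly along a timelike curve. Suppose that the delay of $\gamma$ exceeds $\delta$, and write $z'=(t',x')$. By scaling down the delay along the same spatial path, we deform $\gamma$ into a curve that reaches $x'$ at time $t'-\delta$ and waits there. A point $(t,x)$ of $D(v(z')-\delta,u(z'))$ satisfies
\[
d(x,x')\le\rho(x)+\rho(x')<\min\{t-(t'-\delta),\ t'-t\}.
\]
The wait can therefore be replaced by an excursion along a path to $x$ and back, which passes through $(t,x)$. This is again a deformation, since the excursion can be grown gradually along that path. We obtain the following.

\begin{lemma}\label{lem1}
If a timelike curve in $M\cap U$ from $z$ to $z'$ has delay greater than $\delta$, and $[z,z']\subset U$, then $D(v(z')-\delta,\,u(z'))\subset[z,z']$.
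\end{lemma}

\subsection{Continuous extensions}\label{sec:C0}

Suppose that an extension passes through a point of the axis. After a translation and possibly a reversal of time, there is a timelike curve $\gamma(\xi)$ that converges to $(0,o)$ in $M\cup\cA$ and to a point $q$ in $\tM$. Since $M$ is embedded as an open set, $q\notin M$.

Take a flat chart $U$ around $q$. Discarding an initial part of $\gamma$, we may assume that $\gamma\subset U$ and that its initial point $z_0$ satisfies $[z_0,y]\subset U$ for all $y$ near $q$. Fix $0<\delta<\rho_0$ smaller than the delay of some initial arc of $\gamma$.

\medskip\noindent\emph{Step 1: the past of $(0,o)$.}
Apply Lemma~\ref{lem1} with $z'=\gamma(\xi)$ and let $z'$ tend to the end of $\gamma$. This gives
\begin{equation}\label{past}
D(-\delta,0)\subset[z_0,q].
\end{equation}
Choose $x_n\in\Sigma$ with $\rho_n=\rho(x_n)<\delta/12$ and $\rho_n\to0$. The points $z_n=(-\rho_n,x_n)$ lie on the cone $v=0$, in the closure of $D(-\delta,0)$. For each fixed late $\xi$ we have $v(\gamma(\xi))<0$, so (\ref{join}) and (\ref{past}) give $\gamma(\xi)\preceq z_n\preceq q$ for large $n$. Hence $z_n\to q$ in $\tM$.

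\medskip\noindent\emph{Step 2: reaching the future of $(0,o)$.}
Let $U'$ be an arbitrarily small ball around $q$, disjoint from the compact set $\{\rho=\delta/12,\ |t|\le\delta\}\subset M$. Take $y=(T,0)\in U'$ with $T>0$. For large $n$ the straight segment from $z_n$ to $y$ is timelike and lies in $U'$.

Follow this segment as long as it stays in $M$ and $u\le0$. On this part $-2\rho_n\le u\le0$, so the choice of $U'$ forces $\rho<\delta/12$ and $|t|\le\delta$. Moreover $v$ increases from zero, so $\rho=(v-u)/2\ge v/2$ cannot tend to zero. This part of the segment thus stays in a compact subset of $M$. It follows that the segment either enters the region $u>0$ inside $M$, or arrives at $y\in M$ with $-2\rho_n\le u(y)\le0$.

If the second alternative held for all such $y$ and all large $n$, a vertical segment would lie in $M$ with $u\equiv0$ on it. This is impossible, because the vertical segment is timelike. So some segment crosses $u=0$, and it does so at $v=2\rho<\delta/6$. Just after the crossing we find a point $z'\in M\cap U'$ with
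\begin{equation}
0<u(z')<v(z')<\delta/3 .
\end{equation}

\medskip\noindent\emph{Step 3: continuity at $(0,o)$.}
Precede the segment from $z_n$ to $z'$ by the static curve from $z=(-\delta/2,x_n)$ to $z_n$. By (\ref{past}) this curve lies in $U$, and $[z,z']\subset[z_0,z']\subset U$. Its delay is $\delta/2-\rho_n>\delta/3$. Lemma~\ref{lem1} yields
\[
D\big(v(z')-\delta/3,\ u(z')\big)\subset[z,z'].
\]
This diamond contains all points $w\in M$ sufficiently close to $(0,o)$. For each fixed late $\xi$, Eq.~(\ref{join}) then gives $\gamma(\xi)\preceq w\preceq z'$ when $w$ is close enough to $(0,o)$. All limit points of such $w$ therefore lie in $[q,z']$. Since $U'$ was arbitrarily small, $w\to q$ in $\tM$ whenever $w\to(0,o)$.

\medskip\noindent\emph{Step 4: the axis is all that is added.}
Fix a diamond $D$ around $(0,o)$ that lies in a compact part of $U$. Each axis point $(s,o)\in\widehat D$ is the limit of a timelike curve in $D$. This curve is bounded and monotone for $\preceq$, so it has an endpoint $c(s)\in U\setminus M$, and Steps 1--3 apply to it. The inclusion of $D$ thus extends to a continuous map
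\[
\varphi:\widehat D\to U,\qquad \varphi(s,o)=c(s).
\]
For $s<s'$ there is a timelike curve in $D$ from $(s,o)$ to $(s',o)$, so $c(s)\preceq c(s')$ and $T(c(s))<T(c(s'))$. Hence $\varphi$ is injective, and the curve $c$ is a Lipschitz graph over $T$.

A Lipschitz curve has codimension three, so generic straight segments miss it. This remains true, apart from the endpoint itself, for segments with one prescribed endpoint. In particular, $c$ does not disconnect any ball.

Let $\widehat D'$ be a diamond around $(s,o)$ with compact closure in $\widehat D$, and let $B$ be a ball around $c(s)$ disjoint from the compact set $\varphi(\partial\widehat D')$. The intersection of $D'$ with the connected set $B\setminus c$ is nonempty, open and relatively closed. So $B\setminus c\subset D'$, and taking closures gives $B\subset\varphi(\widehat D')$. Thus $\varphi$ is a homeomorphism onto an open subset of $\tM$. From now on we identify $\widehat D$ with its image.

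\medskip\noindent\emph{Step 5: time separation, causal curves and lengths.}
Let $y,y'$ lie within a small coordinate distance $\lambda$ of a point $y_0\in\widehat D$. Timelike curves of $M$ from $y$ to $y'$ stay in $D\subset U$, hence in $[y,y']$, and so within $C\lambda$ of $y_0$. Let $\omega$ bound $|\tg-\tg(y_0)|$ on that ball, and introduce the constant metrics
\[
G=\tg(y_0),\qquad G_\pm=G\pm\omega\,(dT^2+dX^2),\qquad G_-\le\tg\le G_+ .
\]
Every such curve is timelike for $G_+$. Conversely, if $y'-y$ is future timelike for $G_-$, the straight segment can be broken slightly at its midpoint so that its interior avoids $c$. Therefore
\begin{equation}\label{sandwich}
|y'-y|_{G_-}\le\tau(y,y')\le|y'-y|_{G_+},\qquad
\tau(y,y')^2=|y'-y|_G^2+O(\omega\lambda^2),
\end{equation}
where $|w|_G$ is the proper length of $w$ if $w$ is future causal, and zero otherwise.

We claim that the causal curves of $\tg$ in $\widehat D$ are, up to parametrization, exactly the curves
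\begin{equation}\label{causal}
t\mapsto(t,x(t))\qquad\text{with}\qquad d(x(t),x(t'))\le|t'-t| .
\end{equation}
A causal curve satisfies (\ref{causal}) on each of its arcs in $M$, and it visits the points $c(s)$ in the order of increasing $s$. The triangle inequality then gives (\ref{causal}) throughout. Conversely, two points of a curve (\ref{causal}) become timelike related after an arbitrarily small delay of the later one. Their coordinate difference thus lies in the closed future cone of $G_+$. So the curve is Lipschitz in $T$, and its tangent is causal wherever it exists.

Finally, let $\sigma(\xi)$ be a causal curve. By (\ref{sandwich}), the quotients $\tau(\sigma(\xi_1),\sigma(\xi_2))/(\xi_2-\xi_1)$ are bounded, and they tend to $|\sigma'(\xi)|_{\tg}$ when $[\xi_1,\xi_2]$ shrinks to a point $\xi$ of differentiability. By dominated convergence, the length of $\sigma$ is the limit of $\sum_i\tau(\sigma(\xi_i),\sigma(\xi_{i+1}))$ over partitions of vanishing mesh. Neither this limit nor (\ref{causal}) refers to the extension. We have proved:

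\begin{theorem}\label{thm1}
Let a static spacetime have a point-like center, and let a continuous extension $\tM$ pass through a point of the axis. Then the embedding extends to a homeomorphism from a neighborhood of that point in $M\cup\cA$ onto an open subset of $\tM$, and it maps the axis to a Lipschitz curve. For any two extensions passing through the same point, the identity of $M$ extends near that point to a homeomorphism that preserves causal curves and their lengths.
\end{theorem}

\subsection{H\"older extensions}\label{sec:holder}

The homeomorphism of Theorem~\ref{thm1} could still fail to be differentiable, for instance if the static observers acquired an unbounded boost relative to the flat chart. To exclude this, assume that $\tg\in C^{0,\alpha}$, and that near $o$ the lapse extends to a positive function that is H\"older continuous for $d$, with exponent $\mu\le1$. We work in a small ball around $q$. There $\omega=O(\lambda^\alpha)$ in (\ref{sandwich}), uniformly in $y_0$.

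\medskip\noindent\emph{Step 1: midpoints.}
The time separation of $dt^2-h$ is $(\Delta^2-d^2)^{1/2}$, where $\Delta=t'-t$ and $d=d(x,x')\le\Delta$. Along the competing curves $N$ varies by $O(\Delta^\mu)$. Hence
\begin{equation}\label{tauN}
\tau(z,z')=N(x)\sqrt{\Delta^2-d^2}\,\big(1+O(\Delta^\mu)\big).
\end{equation}
The relative error is uniform even for nearly null separations. This is the property of static metrics on which the argument depends.

Take three points $y$, $y+w$, $y+2w$, with $w\in K$ of Euclidean size $\lambda$. Let $\Delta_1,\Delta_2$ be the successive increments of $t$ and $d_1,d_2$ the successive optical distances. Write
\[
(\Delta_i,d_i)=m_i(\cosh\chi_i,\sinh\chi_i),\qquad \zeta=\lambda^\alpha+(\Delta_1+\Delta_2)^\mu .
\]
Since $t$ is continuous, $\zeta$ is small if the ball is small. By (\ref{sandwich}), the three time separations are $|w|_G$, $|w|_G$ and $2|w|_G$, up to factors $1+O(\lambda^\alpha)$. Compare them with (\ref{tauN}), and use that the optical distance between the outer points is at most $d_1+d_2$. We get $m_1/m_2=1+O(\zeta)$ and
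\begin{align*}
m_1^2+m_2^2+2m_1m_2\cosh(\chi_1-\chi_2)&=(\Delta_1+\Delta_2)^2-(d_1+d_2)^2\\
&\le(m_1+m_2)^2\big(1+O(\zeta)\big).
\end{align*}
So $\chi_1-\chi_2=O(\sqrt\zeta)$. Because $\log\cosh$ has Lipschitz constant one,
\begin{equation}\label{mid}
\Delta_1/\Delta_2=1+O(\sqrt\zeta),
\end{equation}
however large the rapidities $\chi_i$ may be.

\medskip\noindent\emph{Step 2: the boost is bounded.}
Take a vertical segment of small fixed height and bisect it repeatedly. By (\ref{mid}), each half receives at most $2/3$ of the increment of $t$. At the $j$-th bisection we therefore have $\zeta_j\le C[2^{-j\alpha}+(2/3)^{j\mu}]$, and $\prod_j(1+C\sqrt{\zeta_j})$ converges. Using (\ref{mid}) again, the increments at that stage are at most $C2^{-j}$. Thus $\partial_Tt$ is bounded on $M$ near $q$. Since $t$ increases along all directions of $K$, we also have $|\partial_Xt|\le2\partial_Tt$. So $t$ is Lipschitz.

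The Riemannian metric
\begin{equation}
g_R=N^2(dt^2+h)=2N^2dt^2-g
\end{equation}
now has bounded components in the chart. Its determinant equals $|\det g|$, which is bounded below. Hence $g_R$ is uniformly equivalent to $dT^2+dX^2$.

Consider two $C^{0,\alpha}$ extensions, and let $F$ be the homeomorphism of Theorem~\ref{thm1}, written in flat charts. The metric $g_R$ is the same for both. So $F$ and $F^{-1}$ have bounded derivatives off the axis, and since generic segments miss the axis, both maps are Lipschitz.

\medskip\noindent\emph{Step 3: differentiability.}
Fix $y_0$ and a small $\lambda$. Let $G$ and $G'$ be the two metrics at $y_0$ and $F(y_0)$. Choose the five affinely independent points
\[
P_j=y_0+\lambda\,\big(10(j+1),\,e_j\big),\qquad j=0,\dots,4,
\]
where $e_0=e_4=0$ and $e_1,e_2,e_3$ is the standard basis of $\R^3$. The differences $P_j-P_i$ for $i<j$, and $P_j-y$ for $|y-y_0|\le\lambda$, lie in $K$ and have size comparable to $\lambda$. Since $F$ is Lipschitz and preserves $\tau$, Eq.~(\ref{sandwich}) in the two charts shows that $F$ preserves their squared lengths up to $O(\lambda^{2+\alpha})$. By polarization,
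\begin{equation}\label{tri}
G'\big(F(y)-F(P_0),\,F(P_j)-F(P_0)\big)=G(y-P_0,\,P_j-P_0)+O(\lambda^{2+\alpha})
\end{equation}
for $j=1,\dots,4$, both when $|y-y_0|\le\lambda$ and when $y$ is one of the $P_i$.

The second case shows that the bounded vectors $(F(P_j)-F(P_0))/\lambda$ have a Gram determinant bounded away from zero. We can therefore solve the four linear equations (\ref{tri}) for $F(y)$. On every ball of radius $\lambda$, the map $F$ differs from an affine map by $O(\lambda^{1+\alpha})$. This property characterizes the class $C^{1,\alpha}$ \cite{Campanato}. The same holds for $F^{-1}$, and by continuity $F$ is an isometry on the axis too.

If both metrics are $C^{k,\alpha}$ with $k\ge1$, the transformation law
\[
\partial_\mu\partial_\nu F^a=\Gamma^\sigma_{\mu\nu}\,\partial_\sigma F^a-(\Gamma'^{\,a}_{bc}\circ F)\,\partial_\mu F^b\,\partial_\nu F^c
\]
holds off the axis. It then holds in the sense of distributions, because almost every line misses the axis. Induction gives $F\in C^{k+1,\alpha}$.

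\medskip\noindent\emph{Step 4: the extension is static.}
Put $S(y,w)=t(y+w)+t(y-w)-2t(y)$ and $\alpha'=\frac12\min(\alpha,\mu)$. Since $t$ is Lipschitz, Eq.~(\ref{mid}) gives $S(y,w)=O(|w|^{1+\alpha'})$ for $w\in K$. For an arbitrary $w$, take $a=(5|w|,0)$ in the identity
\begin{align*}
S(y,w)={}&S(y+a+w,\,a)-S(y+a+w,\,a+w)\\
&-S(y+a+\tfrac12w,\,a+\tfrac12w)+S(y+a+\tfrac12w,\,a+\tfrac32w).
\end{align*}
All four increments on the right lie in $K$, so the bound holds for every $w$. Such a bound on second differences implies $t\in C^{1,\alpha'}$ \cite[Ch.~V]{Stein}.

By continuity, $dt$ is timelike on the axis as well, with norm $1/N$. The level set $t=0$ is thus a spacelike $C^{1,\alpha'}$ graph over $X$. The functions $X$ form a chart of $\Sigma\cup\{o\}$ around $o$, smooth on $\Sigma$, in which $N$ and $h$ are H\"older continuous and nondegenerate. With this chart, (\ref{static}) defines a static H\"older extension $\R\times(\Sigma\cup\{o\})$, and Step 3 identifies it locally with the given one. In summary:

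\begin{theorem}\label{thm2}
Let a static spacetime have a point-like center, near which the lapse extends to a positive function that is H\"older continuous for the optical distance.
\begin{itemize}
\item[(i)] If two extensions of class $C^{k,\alpha}$, with $k\ge0$ and $0<\alpha\le1$, pass through the same point of the axis, then the identity of $M$ extends near that point to an isometric diffeomorphism of class $C^{k+1,\alpha}$.
\item[(ii)] Near any point of the axis through which it passes, a H\"older extension is $C^1$ isometric to a static extension $\R\times(\Sigma\cup\{o\})$ with H\"older continuous lapse and spatial metric.
\end{itemize}
\end{theorem}

Mere continuity of $\tg$ does not suffice for differentiability, a phenomenon known in Riemannian geometry \cite{CH}. Pull back (\ref{cart}) by the map that rotates the sphere of radius $r$ about a fixed axis by the angle $\log\log(1/r)$, for small $r$. The components change by $O(1/\log(1/r))$, so they remain continuous at $r=0$. The homeomorphism between the two extensions is this twisting map, and it is not differentiable at any point of the axis.

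\section{Extensions of the black hole}\label{sec4}

\subsection{Introduction}

To pass from the local theorems to all extensions of $\cM$, we use two known results.

\smallskip\noindent
(A) \emph{Minguzzi and Suhr} \cite[Lemma 2.2, Theorem 2.3]{MS}. If a spacetime with a continuous metric has an extension, it contains a future or past directed, locally maximizing causal curve of finite positive length whose endpoint lies on its boundary in the extension.

\smallskip\noindent
(B) \emph{Gunara} \cite[Theorem 1]{Gunara}, building on \cite{Sb18}. Consider the metric $a_1^2d\varrho^2-a_2^2dt^2-a_3^2d\Omega^2$ on $0<\varrho<\varrho_0$, with smooth positive $a_i(\varrho)$. Suppose that, near $\varrho=0$, the ratios $a_1/a_2$ and $a_1/a_3$ are integrable and $a_2/a_3$ is nonincreasing, and that $a_2\to\infty$ as $\varrho\to0$. Then no continuous extension has a boundary point that is reached by a timelike curve with $\varrho\to0$.

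\smallskip
In (B) it does not matter whether the curve is required to remain timelike at its endpoint $q$. To see this, orient time toward $\varrho=0$ and follow a vertical segment of a flat chart upward from a late point of the curve. Suppose that it stays in the region up to a point $y$ joined to the whole tail of the curve by timelike straight segments. Following the tail and then such a segment gives a continuous family of timelike curves with fixed ends. The region is globally hyperbolic, so the whole family stays in one compact causal diamond, which would then contain $q$. Hence the vertical segment leaves the region, with $\varrho\to0$, and it is timelike up to its endpoint.

In a block with $f<0$ we have $a_2=|f|^{1/2}$ and $a_3=r$, and the two integrals in (B) are $\int dr/|f|$ and $\int dr/(r|f|^{1/2})$. The hypotheses hold with $\varrho=r$ when $\beta>0$ and $f\to-\infty$ at the origin, including $\beta=2$. They hold with $\varrho=1/r$ when $p>2$ and $\epsilon=-1$. By (\ref{geo}), the latter is the only case in which a timelike geodesic reaches $r=\infty$ in finite proper time. Consequently,
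\begin{equation}\label{noinf}
\text{no timelike geodesic of finite length with $r\to\infty$ has an endpoint in an extension.}
\end{equation}

\subsection{The case $\beta<0$}

Let $\tM$ be any extension of $\cM$, and let $\cA'$ be the set of central points of $\hcM$ through which it passes. By Theorem~\ref{thm1}, $\cM'=\cM\cup\cA'$ is open in $\hcM$, and the embedding extends to a local homeomorphism $\varphi:\cM'\to\tM$ that preserves causal curves and lengths. It is injective, because it is open and is injective on the open dense subset $\cM$. We now show that it is onto.

If it is not, (A) gives a locally maximizing causal curve $\sigma$ in $\varphi(\cM')$, of finite positive length, with an endpoint $q\notin\varphi(\cM')$. By Theorem~\ref{thm1} we may regard $\sigma$ as a locally maximizing curve of the same length in $\hcM$. Its arcs in $\cM$ are geodesics.

Near a central line, parametrize $\sigma$ by $\xi=t$ and let $\nu\le1$ be its optical speed. Keep the spatial path and vary $t(\xi)$. The length is $\int N(t'^2-\nu^2)^{1/2}d\xi$, and the derivative of the integrand with respect to $t'$ at $t'=1$ is
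\begin{equation}
E=N(1-\nu^2)^{-1/2}\in(0,\infty].
\end{equation}
This quantity is locally constant almost everywhere. Otherwise, transferring a little time from a set where it is smaller to a set where it is larger would lengthen the curve. So $\sigma$ keeps its energy and its causal character at the center, as it does in $\cM$. Having positive length, it is timelike, and $E<\infty$.

If $\sigma$ eventually avoids the center, its tail is an incomplete timelike geodesic of $\cM$. By Sec.~\ref{sec:geo} and (\ref{noinf}) it has $r\to0$. Otherwise $\sigma$ meets the center arbitrarily close to its end. In both cases, the bounds $|\dot r|\le E$ and $|\dot t|=E/f$ near the center, together with the finiteness of the proper time, show that $\sigma$ converges in $\hcM$ to a central point.

Near that point $\nu$ is bounded away from one. We can thus replace the tail of $\sigma$ by a timelike polygon in the chart (\ref{cart}), with vertices displaced slightly so that it misses the axis. If the approximation is made fine enough on successive compact arcs, the polygon converges to the same central point in $\hcM$ and to $q$ in $\tM$. That central point then belongs to $\cA'$, and $q\in\varphi(\cM')$. This is a contradiction, so $\varphi$ is onto.

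The lapse $\sqrt f$ is H\"older continuous with exponent $\min(p,1)$, and $\hcM$ is a H\"older extension. Hence, by Theorem~\ref{thm2}, $\varphi$ is a $C^1$ isometry whenever $\tM$ is a H\"older extension.

\subsection{The case $\beta>0$ and the cloud of strings}

By (A), Sec.~\ref{sec:geo} and (\ref{noinf}), any extension of $\cM$ gives an endpoint to a timelike geodesic of finite length with $r\to0$. Let $\beta>0$. If $f\to+\infty$, Eq.~(\ref{geo}) shows that there is no such geodesic. If $f\to-\infty$, the endpoint is excluded by (B).

For the cloud, suppose that $f\to f_0=1+\kappa>0$. The geodesic then converges to a point of the axis, and Theorem~\ref{thm1} applies. We compare the volume of a diamond with its time separation, as in \cite{Le}. Theorem~\ref{thm1} makes any causality assumption on the extension unnecessary.

The functions $T$ and $2T\pm X^i$ are monotone along $c(s)$, so $c$ is differentiable at some $s$. By (\ref{sandwich}), its tangent there is timelike with squared length $f_0$, since the time separation of the points $(s\pm\lambda,o)$ is $2\lambda\sqrt{f_0}+o(\lambda)$. The set $\widehat D(s-\lambda,s+\lambda)$ lies between the diamonds of $G_-$ and $G_+$ with vertices $c(s\pm\lambda)$. Its volume is therefore
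\begin{equation}
\frac{\pi}{24}\big(2\lambda\sqrt{f_0}\big)^4+o(\lambda^4)=\frac{2\pi}{3}f_0^2\lambda^4+o(\lambda^4).
\end{equation}
On the other hand, $r\sim f_0\rho$, and (\ref{metric}) gives for the same volume
\begin{equation}
\int_{\rho<\lambda}2(\lambda-\rho)\,4\pi r^2dr=\frac{2\pi}{3}f_0^3\lambda^4+o(\lambda^4).
\end{equation}
An extension thus requires $f_0=1$, that is, $\kappa=0$. Together with Proposition~\ref{prop1}, this completes the classification, which is displayed in Table~\ref{tab}.

\begin{theorem}\label{thm3}
Let $\cM$ be the Frolov-AdS black hole surrounded by a fluid of strings.
\begin{itemize}
\item[(i)] For $\beta<0$, every continuous extension of $\cM$ is homeomorphic to an open subset of $\hcM$, by a map that is the identity on $\cM$ and preserves causal curves and their lengths. For a H\"older extension this map is a $C^1$ isometry. In particular, $\hcM$ has no further continuous extension, and in this sense it is the unique maximal extension of $\cM$.
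\item[(ii)] For $\beta\le-1$ this extension is geodesically complete, in the sense of Sec.~\ref{sec:geo}. For $-1<\beta<0$ there are incomplete geodesics that have no endpoint in any continuous extension.
\item[(iii)] For $\beta>0$ there is no continuous extension. The same holds for a cloud of strings with $\kappa>-1$ and $\kappa\ne0$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\caption{Extensions and geodesics. The second column is the result of \cite{source}.}\label{tab}
\small
\begin{tabular}{llll}
\toprule
Parameters & Curvature at $r=0$ & Maximal extension & Incomplete geodesics\\
\midrule
$\beta<-1$ & divergent & $\hcM$, unique & none\\
$\beta=-1$ & finite & $\hcM$, unique & none\\
$-1<\beta<0$, $\epsilon=+1$ & finite & $\hcM$, unique & spacelike, at $r=\infty$\\
$-1<\beta\le-\frac12$, $\epsilon=-1$ & finite & $\hcM$, unique & timelike, at $r=\infty$\\
$-\frac12<\beta<0$, $\epsilon=-1$ & finite & $\hcM$, unique & timelike and null, at $r=\infty$\\
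$\beta>0$ & divergent & $\cM$ itself & those reaching $r=0$\\
\bottomrule
\end{tabular}
\end{table}

\section{Concluding remarks}\label{sec5}

A point-like center of a static spacetime leaves no freedom in the way it is filled in. If a continuous metric can be continued through it, the continuation adds locally one world line, with a topology, a causal structure and proper times that are already determined. For H\"older metrics, with a positive H\"older lapse, the continuation is unique up to isometry and remains static. Both theorems apply to any static model of a regular black hole with a de Sitter, anti-de Sitter or Minkowski core. In particular, a region with $r<0$ cannot be attached at such a center within a manifold carrying a continuous Lorentzian metric.

For the Frolov-AdS black hole with a fluid of strings, regularity is therefore independent of any choice of extension, and it does not coincide with finiteness of the Kretschmann scalar at the origin. The center can be filled in for all $\beta<0$, and the result is complete for $\beta\le-1$. In the interval $-1\le\beta<0$ singled out in \cite{source}, only $\beta=-1$ is fully complete. For the other values, including $\beta=-1/2$, causal completeness holds only when the fluid has negative energy density.

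Two questions are not settled here. We do not know whether the hypothesis on the lapse in Theorem~\ref{thm2} follows from the existence of a H\"older extension. Time-dependent and rotating spacetimes are also not covered, since Lemma~\ref{lem1} and Eq.~(\ref{tauN}) use the static form of the metric.

\end{document}
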